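\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\DeclareSymbolFont{symbolsC}{U}{txsyc}{m}{n}
\DeclareMathSymbol{\sto}{\mathrel}{symbolsC}{74}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\hlcf}{\mathsf{HLC}^{\flat}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Iff}{\quad\text{iff}\quad}
\newcommand{\axEm}{\mathsf{em}}
\newcommand{\axT}{\mathsf{t}_{\Box}}
\newcommand{\axStr}{\mathsf{str}}
\newcommand{\axFour}{\mathsf{4_a}}
\newcommand{\axP}{\mathsf{p_a}}
\newcommand{\CK}{\textup{(\textsf{CK})}}
\newcommand{\CT}{\textup{(\textsf{CT})}}
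\newcommand{\CI}{\textup{(\textsf{CI})}}

\title{Completeness for Flat Heyting-Lewis Logic via Finite Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of De Groot and Litak that flat
  Heyting-Lewis logic $\hlcf$ has the finite model property and is strongly
  complete for its relational semantics. Countermodels are read off from a
  finite distributive lattice, without prime theories or segments.
  The same construction gives both properties for every combination of
  five additional axioms that they study.
\end{abstract}

\section{Introduction}

Heyting-Lewis logics add a strict implication $\sto$ to intuitionistic logic.
They arise in the study of preservativity in arithmetic and of arrows in
functional programming~\cite{LV18,LV19}; a recent overview can be found
in~\cite[Section~7.4]{Sato26}. The usual Kripke semantics for $\sto$ validates
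$((p \sto r) \wedge (q \sto r)) \to ((p \vee q) \sto r)$, which makes it
unsuitable for the \emph{flat} system $\hlcf$, where this principle is absent.

De Groot and Litak~\cite{GL26} found a relational semantics that fits $\hlcf$,
and proved strong completeness and the finite model property (fmp).
Their proof adapts a canonical model for the constructive modal logic
$\mathsf{CK}$. Its worlds are \emph{segments}: prime theories, relativised to
a set of formulas, paired with families of such theories that obey two closure
conditions. The main work is to show, by repeated use of the Lindenbaum lemma,
that enough segments exist. A second canonical model is used for extensions
with the axiom $p \sto \Box p$.

In this paper we derive their theorem from two elementary observations.
First, $a \sto (-)$ preserves finite meets. So in a finite lattice of
propositions there is, for given $j$ and $a$, a \emph{least} $b$ with
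$j \leq a \sto b$. We take the pairs $(j,a)$ with $j$ join-prime as worlds,
and let this single proposition describe the successors of $(j,a)$.
Second, reflexivity and transitivity of $\sto$ give
\begin{equation*}
  b \sto c \;=\; \bigwedge\nolimits_a \big( (a \sto b) \to (a \sto c) \big),
\end{equation*}
and on our frame the right-hand side is precisely the truth clause for $\sto$.
The set of worlds is a full Cartesian product, so there are no closure
conditions to verify and no existence lemma to prove. The fmp follows from one
calculation (Lemma~\ref{lem:main}), and strong completeness follows from the
fmp by first-order compactness.

Section~\ref{sec:ext} applies the same frame to the five axioms considered
in~\cite[Section~5]{GL26}. We recover all completeness and fmp theorems of
that section, and also cover the combinations of axioms not treated there.

Several ingredients are borrowed. The closest precursor of our frame is the
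model of \emph{pointed} segments in~\cite[Section~5.2]{GL26}, see
Remark~\ref{rem:compare}. Indexing accessibility by an antecedent is familiar
from conditional logic~\cite{Che75}, and taking the strongest consequence of
an antecedent from Armstrong's treatment of functional
dependencies~\cite{Arm74}. The passage to a finite sublattice is due to
McKinsey and Tarski~\cite{MT46}; the related method of stable canonical rules
was developed for Heyting-Lewis logics by Liao~\cite{Liao23}. The use of
join-primes goes back to Birkhoff~\cite{Bir37}, and compactness via a
first-order translation is standard in modal logic~\cite[Section~2.4]{BRV01}.

\section{Flat strict implication and its semantics}\label{sec:prelim}

This section fixes notation and recalls known material
from~\cite{LV19,GL26}. Formulas are built from a set of proposition letters
using $\top, \bot, \wedge, \vee, \to$ and $\sto$. We put
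$\neg\phi := \phi \to \bot$ and $\Box\phi := \top \sto \phi$.

\subsection{Syntax and axioms}

\begin{definition}
  Let $\Ax$ be a set of formulas. The \emph{theorems} of $\hlcf \oplus \Ax$
  are obtained from the substitution instances of the intuitionistic axioms,
  of the members of $\Ax$, and of
  \begin{equation*}
    (\mathsf{k_a})\;\; ((p \sto q) \wedge (p \sto r)) \to (p \sto (q \wedge r))
    \qquad
    (\mathsf{tr})\;\; ((p \sto q) \wedge (q \sto r)) \to (p \sto r)
  \end{equation*}
  by modus ponens and the rule $(\mathsf{N_a})$: from $\phi \to \psi$ infer
  $\phi \sto \psi$. We write $\Gamma \vdash_{\Ax} \phi$ if
  $\bigwedge\Gamma_0 \to \phi$ is a theorem for some finite
  $\Gamma_0 \subseteq \Gamma$. The logic $\hlcf$ is the case $\Ax = \emptyset$.
\end{definition}

By the deduction theorem this is the derivability relation of~\cite{GL26},
where $(\mathsf{N_a})$ likewise applies only to theorems.

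\subsection{Algebraic semantics}

\begin{definition}
  A \emph{flat algebra} is a Heyting algebra $A$ with a binary operation
  $\sto$ such that
  \begin{itemize}
    \item[\CK] $(a \sto b) \wedge (a \sto c) = a \sto (b \wedge c)$,
    \item[\CT] $(a \sto b) \wedge (b \sto c) \leq a \sto c$,
    \item[\CI] $a \sto a = \top$.
  \end{itemize}
  An assignment $v$ of elements of $A$ to the letters extends to all formulas.
  We say that $A$ \emph{refutes} $\phi$ if $v(\phi) \neq \top$ for some $v$,
  and that it \emph{validates} $\phi$ otherwise.
\end{definition}

By \CK{} the map $a \sto (-)$ is monotone, so by \CI{} we have
$a \sto b = \top$ whenever $a \leq b$. In particular $a \sto \top = \top$.
Hence $a \sto (-)$ preserves all finite meets, and \CT{} gives
$\Box b \leq a \sto b$.

\begin{proposition}\label{prop:lt}
  Every non-theorem of $\hlcf \oplus \Ax$ is refuted by a flat algebra
  validating $\Ax$.
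\end{proposition}
\begin{proof}
  Take the Lindenbaum-Tarski algebra. By $(\mathsf{N_a})$ and $(\mathsf{tr})$,
  the connective $\sto$ is antitone in its first and monotone in its second
  argument, so it respects provable equivalence. Then \CK{} follows from
  monotonicity and $(\mathsf{k_a})$, \CT{} from $(\mathsf{tr})$, and \CI{}
  from $(\mathsf{N_a})$. The top element consists of the theorems, which
  include all substitution instances of $\Ax$.
\end{proof}

\subsection{Relational semantics}

\begin{definition}
  A \emph{flat frame} $(W, \preceq, R)$ is a nonempty preordered set with a
  binary relation $R$. It is \emph{upward-flat} if each set
  $R[w] = \{ u \mid wRu \}$ is an upset. For upsets $X$ and $Y$, define upsets
  \begin{align*}
    X \to Y &:= \{ w \mid \text{for all } u \succeq w,\
                   u \in X \text{ implies } u \in Y \}, \\
    X \sto Y &:= \{ w \mid \text{for all } u \succeq w,\
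                   R[u] \subseteq X \text{ implies } R[u] \subseteq Y \}.
  \end{align*}
  A \emph{model} on the frame assigns an upset $V(p)$ to each letter $p$.
  The set $\sem{\phi}$ of worlds \emph{satisfying} $\phi$ is computed from $V$
  with these two operations, reading $\top, \bot, \wedge, \vee$ as
  $W, \emptyset, \cap, \cup$. The frame \emph{validates} $\phi$ if
  $\sem{\phi} = W$ in all its models, and \emph{refutes} $\phi$ otherwise.
\end{definition}

The logic $\hlcf \oplus \Ax$ is \emph{strongly complete} for a class of frames
if, whenever $\Gamma \nvdash_{\Ax} \phi$, some model on a frame in the class
has a world that satisfies $\Gamma$ but not $\phi$. It has the \emph{fmp} if
each non-theorem is refuted by a finite frame validating $\Ax$.
Applied to $\bigwedge\Gamma \to \phi$, the fmp also provides finite
countermodels in the presence of a finite set $\Gamma$ of premises.

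Soundness for the frames validating $\Ax$ is immediate. Truth sets are upsets,
so the intuitionistic axioms hold and validity is closed under substitution.
Moreover, $(\mathsf{k_a})$, $(\mathsf{tr})$ and $(\mathsf{N_a})$ are sound
because, for fixed $u$, the relation ``$R[u] \subseteq X$ implies
$R[u] \subseteq Y$'' is closed under intersections in $Y$, is transitive, and
contains inclusion.

\section{Finite models and completeness}\label{sec:main}

Fix a flat algebra $A$ with $\bot \neq \top$ and a finite nonempty set
$S \subseteq A$. The bounded sublattice $D$ generated by $S$ is finite, by
distributivity. Let $J$ be the set of its \emph{join-primes}, that is, the
$j \in D \setminus \{\bot\}$ such that $j \leq b \vee c$ implies $j \leq b$ or
$j \leq c$, for all $b, c \in D$. Any other element of $D \setminus \{\bot\}$
is, again by distributivity, a join of two smaller elements. So by induction,
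\begin{equation}\label{eq:birkhoff}
  \text{every element of $D$ is the join of the members of $J$ below it.}
\end{equation}

\begin{definition}\label{def:frame}
  Let $W := J \times S$. For $x \in A$ and $(j,a) \in W$ put
  \begin{equation*}
    h(x) := \{ (k,b) \in W \mid k \leq x \}
    \qquad\text{and}\qquad
    r(j,a) := \bigwedge \{ b \in D \mid j \leq a \sto b \}.
  \end{equation*}
  The frame $\F(A,S) = (W, \preceq, R)$ is given by
  \begin{equation*}
    (j,a) \preceq (k,b) \Iff k \leq j,
    \qquad\qquad
    R[(j,a)] := h(r(j,a)).
  \end{equation*}
\end{definition}

Every $h(x)$ is an upset, so $\F(A,S)$ is a finite upward-flat frame.
Clearly $h(\top) = W$ and $h(\bot) = \emptyset$.

\begin{lemma}\label{lem:main}
  For all $b, c \in S$ and ${\circ} \in \{ \wedge, \vee, \to, \sto \}$ we have
  $h(b \circ c) = h(b) \circ h(c)$.
\end{lemma}
\begin{proof}
  The case of $\wedge$ is trivial, and that of $\vee$ is join-primeness.
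  Next, $(j,a) \in h(b) \to h(c)$ says that every $k \in J$ below $j \wedge b$
  is below $c$. By~\eqref{eq:birkhoff} this means $j \wedge b \leq c$, that
  is, $j \leq b \to c$.

  We turn to $\sto$. Since $a \sto (-)$ preserves finite meets, we have
  $j \leq a \sto r(j,a)$ for every world $(j,a)$. Therefore, for all $x \in D$,
  \begin{equation}\label{eq:key}
    R[(j,a)] \subseteq h(x) \Iff r(j,a) \leq x \Iff j \leq a \sto x,
  \end{equation}
  where the first equivalence uses~\eqref{eq:birkhoff}.
  So $(j,a) \in h(b) \sto h(c)$ says that
  \begin{equation*}
    k \leq d \sto b \quad\text{implies}\quad k \leq d \sto c,
    \qquad\text{for all } (k,d) \in W \text{ with } k \leq j.
  \end{equation*}
  If $j \leq b \sto c$, then this holds by \CT. Conversely, if it holds, then
  taking $(k,d) = (j,b)$ and using \CI{} gives $j \leq b \sto c$.
\end{proof}

This is all we need for the main theorem of~\cite[Section~4]{GL26}.

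\begin{theorem}\label{thm:main}
  Every non-theorem of $\hlcf$ is refuted by a finite upward-flat frame.
  Moreover, $\hlcf$ is strongly complete for the upward-flat frames, and hence
  for the flat frames.
\end{theorem}
\begin{proof}
  Let $\phi$ be a non-theorem. Proposition~\ref{prop:lt} gives $A$ and $v$
  with $v(\phi) \neq \top$. Let $S$ consist of the values of the subformulas
  of $\phi$, and equip $\F(A,S)$ with the valuation $V(p) := h(v(p))$.
  By Lemma~\ref{lem:main} and induction, $\sem{\psi} = h(v(\psi))$ for each
  subformula $\psi$ of $\phi$. So $\sem{\phi} \neq W$ by~\eqref{eq:birkhoff}.

  For the second claim, view models as first-order structures with relations
  $\preceq$ and $R$ and a unary predicate for each letter. Being a model on an
  upward-flat frame is expressed by a set $T$ of first-order sentences.
  The truth clauses are first-order too, so ``$x$ satisfies $\psi$'' is
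  expressed by a formula $\psi^*(x)$. For instance, $(\psi \sto \chi)^*(x)$ is
  \begin{equation*}
    \forall y \succeq x \, \big( \forall z \, (yRz \to \psi^*(z))
                                 \to \forall z \, (yRz \to \chi^*(z)) \big).
  \end{equation*}
  Suppose $\Gamma \nvdash \phi$. For each finite $\Gamma_0 \subseteq \Gamma$,
  the first claim applies to $\bigwedge\Gamma_0 \to \phi$ and yields a world
  that satisfies $\Gamma_0$ but not $\phi$. Thus every finite subset of
  $T \cup \{ \gamma^*(x) \mid \gamma \in \Gamma \} \cup \{ \neg\,\phi^*(x) \}$
  is satisfiable. By the compactness theorem for first-order logic, so is the
  whole set.
\end{proof}

\begin{remark}\label{rem:compare}
  The world $(j,a)$ is a lattice-theoretic counterpart of the pointed segment
  $(\Gamma, U_{\Gamma,\gamma})$ of~\cite{GL26}. The saving comes from
  replacing the family of theories $U_{\Gamma,\gamma}$ by the one element
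  $r(j,a)$. The properties of that family, established there with the
  Lindenbaum lemma, are replaced by~\eqref{eq:key}.

  Each join-prime of $D$ is the meet of a subset of $S$, so a non-theorem with
  $n$ subformulas is refuted on at most $n2^n$ worlds. The bound stated
  in~\cite{GL26} is doubly exponential, although counting pointed segments
  would also give a singly exponential one.
\end{remark}

\section{Axiomatic extensions}\label{sec:ext}

From now on $\Ax$ is any subset of the axioms in Table~\ref{tab:ax}.
De Groot and Litak prove strong completeness when $\Ax$ does not contain both
$\axFour$ and $\axP$, and the fmp when
$\Ax \subseteq \{ \axEm, \axT, \axStr \}$ or $\Ax = \{ \axT, \axFour \}$.
We prove both properties for every $\Ax$, by first making the refuting algebra
finite (Section~\ref{sec:shrink}) and then applying Definition~\ref{def:frame}
with $S = A$ (Section~\ref{sec:reuse}).

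\begin{table}[ht]
  \centering
  \begin{tabular}{lll}
    \toprule
    Axiom & Formula & Frame condition \\ \midrule
    $\axEm$   & $p \vee \neg p$ & $\preceq$ is symmetric \\
    $\axT$    & $\Box p \to p$ & for each $w$ there is $u \succeq w$ with $uRw$ \\
    $\axStr$  & $(p \to q) \to (p \sto q)$ & $R \subseteq {\preceq}$ \\
    $\axFour$ & $p \sto \Box p$ & $R$ is transitive \\
    $\axP$    & $(p \sto q) \to \Box(p \sto q)$
              & if $wRs$ then $R[s] = R[u]$ for some $u \succeq w$ \\
    \bottomrule
  \end{tabular}
  \caption{The axioms, with sufficient conditions on upward-flat frames.
    The first four conditions are those of~\cite{GL26}, and the last is a
    strengthening of theirs.}
  \label{tab:ax}
\end{table}

\begin{lemma}\label{lem:sufficient}
  If an upward-flat frame satisfies a condition from Table~\ref{tab:ax}, then
  it validates the axiom in the same row.
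\end{lemma}
\begin{proof}
  $(\axEm)$ If $w \notin V(p)$, then by symmetry no $u \succeq w$ is in $V(p)$.

  $(\axT)$ If $w$ satisfies $\Box p$ and $w \preceq u R w$, then
  $w \in R[u] \subseteq V(p)$.

  $(\axStr)$ If $w$ satisfies $p \to q$ and $u \succeq w$, then all of $R[u]$
  lies above $w$. So $R[u] \subseteq V(p)$ implies $R[u] \subseteq V(q)$.

  $(\axFour)$ Suppose $R[w] \subseteq V(p)$. If $w R u \preceq s$ then $wRs$,
  so $R[s] \subseteq R[w] \subseteq V(p)$. Hence $R[w] \subseteq \sem{\Box p}$.

  $(\axP)$ Suppose $w$ satisfies $p \sto q$ and $w \preceq w' R s \preceq s'$.
  Then $w'Rs'$, so $R[s'] = R[u]$ for some $u \succeq w$. Hence
  $R[s'] \subseteq V(p)$ implies $R[s'] \subseteq V(q)$, which shows that $s$
  satisfies $p \sto q$.
\end{proof}

\subsection{Shrinking the algebra}\label{sec:shrink}

Given a finite bounded sublattice $L$ of $A$ and $x \in A$, let $x_L$ be the
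largest element of $L$ below $x$. The map $(-)_L$ fixes $L$ pointwise and
preserves finite meets.

\begin{lemma}\label{lem:shrink}
  Every non-theorem $\phi$ of $\hlcf \oplus \Ax$ is refuted by a finite flat
  algebra validating $\Ax$.
\end{lemma}
\begin{proof}
  Take $A$ validating $\Ax$ and $v$ with $v(\phi) \neq \top$, and let $S$
  consist of the values of the subformulas of $\phi$. Let $B$ be the bounded
  sublattice generated by $S \cup \{ \Box b \mid b \in S \}$. If
  $\axEm \in \Ax$ then $A$ is Boolean, and we let $B$ be the Boolean
  subalgebra generated by this set instead. In both cases $B$ is finite.
  Since $\Box$ preserves finite meets and is monotone,
  \begin{equation*}
    E := \{ e \in B \mid e \leq \Box e \}
  \end{equation*}
  is a bounded sublattice of $B$. Define $f, g : A \to B$ by
  \begin{equation*}
    f(x) := \begin{cases} x_E & \text{if } \axP \in \Ax \\
                          x_B & \text{otherwise} \end{cases}
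    \qquad\qquad
    g(x) := \begin{cases} x_E & \text{if } \axFour \in \Ax \\
                          x_B & \text{otherwise} \end{cases}
  \end{equation*}
  and equip $B$ with the operations
  \begin{equation*}
    a \to' b := (a \to b)_B
    \qquad\text{and}\qquad
    a \sto' b := f\big(g(a) \sto g(b)\big).
  \end{equation*}
  For $c \in B$ we have $c \leq a \to' b$ iff $c \wedge a \leq b$, so $\to'$
  is a Heyting implication. As $f$ and $g$ preserve finite meets, $\sto'$
  inherits \CK, \CT{} and \CI. Thus $B$ is a finite flat algebra.

  \medskip\noindent\textit{$B$ refutes $\phi$.}
  It suffices to show that the new operations agree with the old ones whenever
  the arguments and the old value lie in $S$. This is clear for $\to'$.
  Let $b$, $c$ and $b \sto c$ be in $S$. Then $f$ fixes $b \sto c$, because
  this element lies in $B$, and in $E$ if $\axP \in \Ax$. So we only need
  $g(b) \sto g(c) = b \sto c$, which is trivial unless $\axFour \in \Ax$.

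  In that case $b \sto \Box b = \top$, so $\Box b \leq \Box\Box b$ by \CT.
  Hence $b \wedge \Box b \in E$, and so $b \wedge \Box b \leq g(b) \leq b$.
  Since $b \sto (b \wedge \Box b) = \top$, both $b \sto g(b)$ and
  $g(b) \sto b$ equal $\top$. The same holds for $c$, and \CT{} gives the
  desired equality.

  \medskip\noindent\textit{$B$ validates $\Ax$.}
  The box of $B$ is $\Box' a = f(\Box g(a))$. Since $f$ and $g$ are monotone
  and fix $E$ pointwise,
  \begin{equation}\label{eq:open}
    e \leq \Box' e \qquad\text{for all } e \in E.
  \end{equation}
  We go through the axioms, assuming in each case that the axiom is in $\Ax$.

  $(\axEm)$ The algebra $B$ is Boolean by construction.

  $(\axT)$ We have $\Box' a \leq \Box g(a) \leq g(a) \leq a$.

  $(\axStr)$ In $A$ we have $a = \top \to a \leq \Box a$, so $E = B$.
  Hence $a \to' b \leq (a \sto b)_B = a \sto' b$.

  $(\axFour)$ Here $g(a) \in E$, so $g(a) \leq \Box' g(a) = \Box' a$
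  by~\eqref{eq:open}. Applying $g$ gives $g(a) \leq g(\Box' a)$, and therefore
  $a \sto' \Box' a = f(\top) = \top$.

  $(\axP)$ Here $a \sto' b \in E$, so~\eqref{eq:open} applies.
\end{proof}

\subsection{Applying the finite construction}\label{sec:reuse}

\begin{lemma}\label{lem:conditions}
  Let $A$ be a finite flat algebra with $\bot \neq \top$. If $A$ validates an
  axiom from Table~\ref{tab:ax}, then $\F(A,A)$ satisfies the condition in the
  same row.
\end{lemma}
\begin{proof}
  Here $S = D = A$, so~\eqref{eq:key} holds for all $x \in A$, and we use it
  freely. Recall that $(j,a) R (k,b)$ means $k \leq r(j,a)$.

  $(\axEm)$ The join-primes of a finite Boolean algebra are its atoms, so
  $k \leq j$ implies $k = j$.

  $(\axT)$ We have $j \leq \Box r(j,\top) \leq r(j,\top)$, so
  $(j,a) \preceq (j,\top) R (j,a)$.

  $(\axStr)$ From $j \leq a \to j \leq a \sto j$ we get $r(j,a) \leq j$.
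  So $(j,a) R (k,b)$ implies $k \leq j$.

  $(\axFour)$ Let $k \leq c := r(j,a)$. From $j \leq a \sto c$ and
  $c \sto \Box c = \top$ we get $j \leq a \sto \Box c$, that is,
  $c \leq \Box c$. Then $k \leq \Box c \leq b \sto c$, so
  $R[(k,b)] \subseteq h(c) = R[(j,a)]$.

  $(\axP)$ Let $k \leq r(j,a)$, and put $c := r(k,b)$ and $d := r(j,c)$.
  Then $d \leq c$ by \CI. Furthermore
  \begin{equation*}
    j \;\leq\; c \sto d \;\leq\; \Box(c \sto d) \;\leq\; a \sto (c \sto d),
  \end{equation*}
  so $k \leq r(j,a) \leq c \sto d$. Together with $k \leq b \sto c$ this gives
  $k \leq b \sto d$, that is, $c \leq d$. Hence $R[(k,b)] = R[(j,c)]$, and
  $(j,c) \succeq (j,a)$.
\end{proof}

\begin{theorem}\label{thm:ext}
  For every $\Ax \subseteq \{ \axEm, \axT, \axStr, \axFour, \axP \}$, the
  logic $\hlcf \oplus \Ax$ has the fmp. It is sound and strongly complete both
  for the upward-flat frames and for the flat frames that validate $\Ax$.
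\end{theorem}
\begin{proof}
  Soundness was noted in Section~\ref{sec:prelim}. Given a non-theorem, take a
  finite algebra $A$ as in Lemma~\ref{lem:shrink}. By Lemma~\ref{lem:main} the
  frame $\F(A,A)$ refutes the formula, just as in Theorem~\ref{thm:main}.
  By Lemma~\ref{lem:conditions} it satisfies the frame conditions for $\Ax$,
  so it validates $\Ax$ by Lemma~\ref{lem:sufficient}. This proves the fmp.

  The frame conditions are first-order, so we may add them to $T$ in the
  compactness argument of Theorem~\ref{thm:main}. The frame of the resulting
  countermodel validates $\Ax$ by Lemma~\ref{lem:sufficient}.
\end{proof}

\section{Conclusions and future work}

A finite countermodel for $\hlcf$ is obtained by taking the join-primes of a
finite lattice and making one copy of each for every antecedent.
When $A$ is finite and $S = A$, the map $h$ is even an isomorphism onto the
algebra of upsets. Indeed, it is injective by~\eqref{eq:birkhoff}, and an
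upset $U$ is the image of $\bigvee \{ j \mid (j,a) \in U \}$. So for any
extension of $\hlcf$, the fmp is equivalent to completeness for finite
algebras. It would be interesting to know whether Lemma~\ref{lem:shrink} has
an analogue for the L\"ob-style axioms studied in~\cite{LV19}.

\begin{thebibliography}{10}

\bibitem{Arm74}
W.~W.~Armstrong (1974): \emph{Dependency structures of data base
relationships}. In: Information Processing 74, North-Holland, pp.~580--583.

\bibitem{Bir37}
G.~Birkhoff (1937): \emph{Rings of sets}.
Duke Mathematical Journal 3, pp.~443--454.

\bibitem{BRV01}
P.~Blackburn, M.~de Rijke \& Y.~Venema (2001): \emph{Modal Logic}.
Cambridge University Press.

\bibitem{Che75}
B.~F.~Chellas (1975): \emph{Basic conditional logic}.
Journal of Philosophical Logic 4, pp.~133--153.

\bibitem{GL26}
J.~de Groot \& T.~Litak (2026): \emph{Relational semantics for flat
Heyting-Lewis logic}. arXiv:2603.28402.

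\bibitem{Liao23}
C.~Liao (2023): \emph{Stable canonical rules for intuitionistic modal logics}.
MSc thesis, Universiteit van Amsterdam.

\bibitem{LV18}
T.~Litak \& A.~Visser (2018): \emph{Lewis meets Brouwer: constructive strict
implication}. Indagationes Mathematicae 29, pp.~36--90.

\bibitem{LV19}
T.~Litak \& A.~Visser (2019): \emph{Lewisian fixed points I: two incomparable
constructions}. arXiv:1905.09450.

\bibitem{MT46}
J.~C.~C.~McKinsey \& A.~Tarski (1946): \emph{On closed elements in closure
algebras}. Annals of Mathematics 47, pp.~122--162.

\bibitem{Sato26}
Y.~Sato (2026): \emph{Intuitionistic and constructive modal logics for
classical modal logicians}. arXiv:2608.29708.

\end{thebibliography}

\end{document}
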